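\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Minimal subshifts with slope less than $3/2$]{A short proof of the Creutz--Pavlov theorem on minimal subshifts with complexity slope less than $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symbolic dynamics, word complexity, return words, discrete spectrum, balancedness}
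\subjclass[2020]{Primary 37B10; Secondary 37A25}

\begin{abstract}
Creutz and Pavlov proved that an infinite minimal subshift whose word complexity satisfies $\limsup p(q)/q<3/2$ is balanced and is measurably isomorphic to its maximal equicontinuous factor. They also determined that factor and the group of eigenvalues. We give a short proof of their full theorem.

The argument rests on the observation that, when a long bi-special word has just two return words, one of the two occurs only in runs of one fixed length. This leads to a recursion with a single kind of step, whose determinants are controlled by one monotone quantity. One estimate on ergodic sums then gives discrete spectrum, balancedness, unique ergodicity and the continuity of all eigenfunctions.
\end{abstract}

\maketitle

\section{Introduction}

Sturmian subshifts have the least word complexity among infinite subshifts, and they are codings of circle rotations. A theorem of Creutz and Pavlov \cite{CP} says that much of this picture persists as long as the complexity grows with slope less than $3/2$. The purpose of this paper is to prove that theorem by a short and direct argument. We first recall the setting and the statement, and then compare the proof with earlier work. The remaining definitions are in Section~\ref{defs}.

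\subsection{Subshifts and word complexity}

A \textbf{subshift} is a closed set $X\subseteq\mathcal A^{\Z}$, with $\mathcal A$ finite, such that $\sigma X=X$ for the left shift $\sigma$. It is \textbf{minimal} if every orbit is dense. Its \textbf{word complexity} $p(q)$ is the number of words of length $q$ that occur in its points.

In \cite{CP0}, Creutz and Pavlov showed that $\limsup p(q)/q<4/3$ forces discrete spectrum, and they built a weakly mixing example with $\limsup p(q)/q=3/2$. In \cite{CP} they closed the gap between these two constants.

\subsection{Eigenvalues and the maximal equicontinuous factor}

The \textbf{additive continuous eigenvalue group} $E_X$ consists of those $\gamma\in\R$ for which $f\circ\sigma=e^{2\pi i\gamma}f$ has a nonzero continuous solution. For minimal $X$, the \textbf{maximal equicontinuous factor} (MEF) is a rotation of the dual of the discrete group $E_X/\Z$. An \textbf{odometer} is a group $\varprojlim\Z/d_k\Z$, where $d_k$ divides $d_{k+1}$, acted on by adding $1$. As in \cite{CP}, a \textbf{twisted product} of compact abelian groups $\mathcal O$ and $\mathcal M$ is an extension of $\mathcal O$ by $\mathcal M$, that is, the set $\mathcal O\times\mathcal M$ with addition
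\begin{equation}\label{twist}
(o,m)+(o',m')=(o+o',\,m+m'+\omega(o,o'))
\end{equation}
for a cocycle $\omega$. We write $\{\cdot\}_p$ for the $p$-adic fractional part.

\subsection{The main result}

\begin{maintheorem}[Creutz--Pavlov \cite{CP}]\label{main}
Suppose that $X$ is an infinite minimal subshift and that $\limsup p(q)/q<3/2$. Then $X$ is uniquely ergodic, and the following hold.
\begin{itemize}
\item The factor map $\phi$ from $(X,\sigma)$ to its MEF $(M,\eta)$ is a measure-theoretic isomorphism (Theorem~\ref{mef}).
\item There are an irrational $\alpha$, numbers $e_p\in\Q_p$, and subgroups $Q,R$ of $\Q$ containing $\Z$, such that
\[
E_X=\Big\{q\alpha+\sum_p\{\{q\}_pe_p\}_p: q\in Q\Big\}+R
\]
(Theorem~\ref{evals}).
\item $(M,\eta)$ is a rotation of a twisted product of a possibly finite odometer $\mathcal O_X$, which carries the rational eigenvalues, and a circle or solenoid $\mathcal M_X$ (Theorem~\ref{mef}).
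\item $X$ has discrete spectrum (Theorem~\ref{discrete}), each of its eigenfunctions is continuous (Proposition~\ref{continuous}), and it factors onto an irrational circle rotation (Theorem~\ref{evals}).
\item $X$ is balanced on words (Theorem~\ref{balanced}). For two such subshifts, orbit equivalence, strong orbit equivalence and equality of the additive eigenvalue groups are equivalent (Corollary~\ref{oe}).
\end{itemize}
\end{maintheorem}

As in \cite{CP}, the groups $Q$, $R$, $\mathcal O_X$ and $\mathcal M_X$ are computed explicitly from the substitutive structure of $X$. We do not revisit the separate realization theorem of that paper.

\subsection{Substitutions and earlier proofs}

The proof in \cite{CP} represents $X$ by two families of substitutions and lists all of its long right-special words. A case analysis across several consecutive levels then restricts the parameters, and a second case analysis shows that certain determinants $D_k$ are small compared with the lengths of the words. Separate arguments follow for discrete spectrum, for balancedness, for the construction of eigenfunctions, and for the irrational and the rational measurable eigenvalues.

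We keep the guiding ideas of \cite{CP0,CP}: work with two return words, bound the complexity from below by counting special words, and derive almost periodicity from the smallness of $D_k$. The argument is shortened in three places.

First, Lemma~\ref{runs} shows that the single step $\{u,v\}\mapsto\{u,uv^a\}$ suffices. Bugeaud, Kaneko and Kim \cite[Section 3]{BKK} obtained this step when $p(q)\le 4q/3$ for large $q$, without assuming recurrence, by following the evolution of Rauzy graphs; see also the earlier work of Aberkane \cite{Ab}. We reach $3/2$ by treating $u$ and $v$ symmetrically.

Second, the determinants are bounded using one inequality (Proposition~\ref{gap}) and one monotone quantity (Lemma~\ref{decay}). The only distinction of cases is between $a=1$ and $a\ge2$, and no formula for $p(q)$ is needed.

Third, the dynamical conclusions all come from Proposition~\ref{sums}. The identity behind it is an operator counterpart of the Hamming distance bound in \cite[Section 4]{CP}, and we sum it along a Dumont--Thomas expansion \cite{DT}, a tool used for balancedness in \cite{CP}. The resulting estimate is uniform over all returns of a point to a neighborhood of itself. This makes every eigenfunction continuous, so measurable eigenvalues need no analysis of their own.

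The final passage from balancedness to dimension groups, and from $E_X$ to the MEF, uses known ideas, which are credited where they appear.

\subsection{Summary}

Section~\ref{defs} fixes notation and states the classical results that we use. Section~\ref{structure} contains the combinatorics. Section~\ref{dynamics} treats discrete spectrum, balancedness and orbit equivalence. Sections~\ref{eigs} and~\ref{MEF} identify the eigenvalue group and the MEF.

\section{Definitions}\label{defs}

From now on $X$ satisfies the hypotheses of Theorem~\ref{main}. Its \textbf{language} $L(X)$ is the set of words, including the empty word, that occur in its points. We write $|w|$ for the length of $w$, and $[w]=\{x\in X:x_{[0,|w|)}=w\}$. Since $X$ is minimal and infinite, each word of $L(X)$ occurs in each point with bounded gaps, and no point has a periodic left or right tail.

A word $w$ is \textbf{left-special} if $bw\in L(X)$ for at least two letters $b$. \textbf{Right-special} words are defined symmetrically, and \textbf{bi-special} words are those with both properties. Prefixes of left-special words are left-special. Sorting the words of length $q+1$ by their last $q$ letters gives the familiar formula (see \cite{Ca})
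\begin{equation}\label{diff}
p(q+1)-p(q)=\sum_{w\in L(X),\,|w|=q}\big(|\{b\in\mathcal A:bw\in L(X)\}|-1\big),
\end{equation}
and therefore
\begin{equation}\label{count}
p(q)\ge|\{w: w\text{ is left-special and }|w|<q\}|.
\end{equation}

Measures are $\sigma$-invariant Borel probability measures. We say that $(X,\mu)$ has \textbf{discrete spectrum} if $L^2(\mu)$ is the closed span of the eigenfunctions. We say that $X$ is \textbf{balanced on words} if, for each word $v$, the numbers of occurrences of $v$ in any two words of $L(X)$ of equal length differ by at most a constant depending on $v$. The \textbf{dimension group} $K^0(X,\sigma)$ is the quotient of $C(X,\Z)$ by $\{H\circ\sigma-H:H\in C(X,\Z)\}$. Its positive cone consists of the classes of nonnegative functions, and its unit is the class of $1$.

For a prime $p$ and $e=\sum_ic_ip^i\in\Q_p$ with $0\le c_i<p$, put $\{e\}_p=\sum_{i<0}c_ip^i$. This is additive modulo $\Z$, and $q\equiv\sum_p\{q\}_p\pmod{\Z}$ for $q\in\Q$.

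Apart from basic ergodic theory and Pontryagin duality, we use only the following results.

\begin{enumerate}
\item[(F1)] (Morse--Hedlund \cite{MH}.) The complexity of an infinite subshift is strictly increasing.
\item[(F2)] (Koopman--von Neumann \cite{KvN}.) If $f\in L^2(\mu)$ is orthogonal to all eigenfunctions, then $\frac1n\sum_{t=0}^{n-1}|\langle f\circ\sigma^{-t},f\rangle|\to0$.
\item[(F3)] (Gottschalk--Hedlund \cite{GH}.) If $f$ is a continuous real function on a minimal system and the sums $\sum_{i=0}^{t-1}f(\sigma^ix)$, $t\ge1$, are bounded for one point $x$, then $f=F\circ\sigma-F$ for a continuous real function $F$.
\item[(F4)] (Giordano--Putnam--Skau \cite{GPS}.) Two minimal Cantor systems are strong orbit equivalent if and only if their dimension groups are isomorphic as unital ordered groups. Two uniquely ergodic ones are orbit equivalent if and only if their measures take the same set of values on clopen sets.
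\item[(F5)] (See e.g.\ \cite{BK}.) The MEF of a minimal system is the dual group of $E_X/\Z$, rotated by the character $\iota(\gamma)=e^{2\pi i\gamma}$. Every continuous eigenfunction factors through it.
\end{enumerate}

\section{Substitutive structure}\label{structure}

Here we describe $X$ by a sequence of pairs of return words, in the sense of \cite{Du}.

\begin{definition}
Let $w\in L(X)$ be nonempty. Cut each $x\in X$ just before every occurrence of $w$, and call the pieces \textbf{$w$-blocks}. The words that appear as $w$-blocks are the \textbf{return words} of $w$. A \textbf{pivot} is a bi-special word with exactly two return words. A \textbf{run} is a maximal string of consecutive equal $w$-blocks in a point of $X$, and its \textbf{length} is the number of blocks in it.
\end{definition}

Runs are finite, because no point has a periodic tail.

\begin{proposition}\label{words}
There are pivots $w_k$ with return words $u_k,v_k$, and integers $a_k\ge1$, such that for all $k\ge0$:
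\begin{itemize}
\item every run of $v_k$ has length $a_k$;
\item $w_{k+1}=u_kw_k$, and the $w_{k+1}$-blocks start exactly where the $w_k$-blocks equal to $u_k$ start;
\item $\{u_{k+1},v_{k+1}\}=\{u_k,\,u_kv_k^{a_k}\}$.
\end{itemize}
\end{proposition}

\begin{remark}
Up to exchanging letters, the substitutions are $0\mapsto0$, $1\mapsto01^a$. For a Sturmian subshift every $a_k$ is $1$. Nothing is assumed about which of $u_k$ and $v_k$ is longer.
\end{remark}

The proof takes three short lemmas.

\begin{lemma}\label{basic}
Let $w$ be a pivot with return words $u,v$. Then
\begin{enumerate}
\item[(i)] $yw$ begins with $w$ for every concatenation $y$ of $u$ and $v$;
\item[(ii)] $u$ and $v$ end with different letters;
\item[(iii)] the maximal common prefix of $uw$ and $vw$ is $w$;
\item[(iv)] $|w|<|u|+|v|$.
\end{enumerate}
\end{lemma}

\begin{proof}
An occurrence of $w$ starts at each end of a block, so $uw$ and $vw$ begin with $w$, and (i) follows by induction. Each occurrence of $w$ is preceded by $u$ or $v$, and is the beginning of an occurrence of $uw$ or $vw$. Since $w$ is bi-special, this gives (ii) and (iii). If $|w|\ge|u|+|v|$, then by (i) both $uv$ and $vu$ are prefixes of $w$. They are then equal, contrary to (ii).
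\end{proof}

The starting point of the induction is the same as in \cite{CP0,CP}.

\begin{lemma}\label{start}
There are arbitrarily long pivots.
\end{lemma}

\begin{proof}
By (F1) and $\limsup p(q)/q<2$, there are arbitrarily large $q$ with $p(q+1)-p(q)=1$. For such a $q$, \eqref{diff} shows that there is only one left-special word $s$ of length $q$, and that exactly two letters can precede it. Read leftward from an occurrence of $s$. After the first letter, each letter is forced by the $q$ letters to its right until $s$ appears again. Hence $s$ has exactly two return words.

Let $w$ be the longest word with $[w]=[s]$. There is a longest one: otherwise all occurrences of $s$ would be followed by the same infinite sequence, and two occurrences in one point would produce a periodic tail. By maximality $w$ is right-special. Since $w$ occurs at the same places as $s$, it is left-special and has the same two return words.
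\end{proof}

The next lemma is the main combinatorial observation.

\begin{lemma}\label{runs}
Let $w$ be a pivot such that $p(q)<3q/2$ for all $q\ge|w|$. Then for one of its two return words, all runs have the same length.
\end{lemma}

\begin{proof}
Suppose not, and let $i$ and $j$ be the least lengths of runs of $u$ and of $v$. Each run of $u$ is preceded by $v$ and followed by $v^jw$. A run of length $i$ therefore gives $v\,u^iv^jw\in L(X)$, and a longer run gives $u\,u^iv^jw\in L(X)$. By Lemma~\ref{basic}(ii), $u^iv^jw$ is left-special. By symmetry, so is $v^ju^iw$.

These two words have the same length $q$. By Lemma~\ref{basic}, their maximal common prefix is $w$, and $q+1\ge2(|w|+1)$. Counting their prefixes in \eqref{count} gives the contradiction
\[
p(q+1)\ge2(q+1)-(|w|+1)\ge\tfrac32(q+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{words}]
By Lemma~\ref{start}, choose a pivot $w_0$ such that $p(q)<3q/2$ for all $q\ge|w_0|$. Given a pivot $w_k$ with $|w_k|\ge|w_0|$, use Lemma~\ref{runs} to name its return words so that all runs of $v_k$ have the same length $a_k$. Put $w_{k+1}=u_kw_k$.

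By Lemma~\ref{basic}(iii), $w_{k+1}$ occurs exactly at the starts of the blocks $u_k$. So each of its return words is $u_k$ or $u_kv_k^{a_k}$, and both appear because $X$ has no periodic point. They end with different letters, so $w_{k+1}$ is left-special. Also $u_ku_kw_k$ and $u_kv_kw_k$ lie in $L(X)$, so $w_{k+1}$ is right-special by Lemma~\ref{basic}(iii). Thus $w_{k+1}$ is a pivot.
\end{proof}

\begin{notation}
Each $w_k$ is a proper prefix of $w_{k+1}$, so we may fix a point $x^*\in\bigcap_k[w_k]$. Put $g_k=|u_k|+|v_k|-|w_k|$. This is positive by Lemma~\ref{basic}(iv), and Proposition~\ref{words} gives
\begin{equation}\label{g}
g_{k+1}=g_k+(a_k-1)|v_k|.
\end{equation}
\end{notation}

\subsection{A complexity estimate}

The hypothesis on $p(q)$ is used only once more. Mirror images of the special words counted below are also counted in \cite{CP0,CP,BKK}.

\begin{proposition}\label{gap}
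There is $\lambda>1$ such that $|u_k|+a_k|v_k|\ge2\lambda^2g_{k+1}$ for all large $k$.
\end{proposition}

\begin{proof}
Put $q_k=|u_k|+a_k|v_k|$. Then $q_{k+1}\ge|u_{k+1}|+|v_{k+1}|>q_k$. We count left-special words of length less than $q_k$. The prefixes of $x^*_{[0,\infty)}$ are prefixes of pivots, so they provide $q_k$ such words.

Now let $j\le k$ with $a_j\ge2$. The word $u_jv_j^{a_j}w_j\in L(X)$ begins with $u_j\,v_j^{a_j-1}w_j$ and ends with $v_j\,v_j^{a_j-1}w_j$. Hence $v_j^{a_j-1}w_j$ is left-special, and its length is $q_j-g_j<q_k$. It begins with $v_jw_j$, whereas $x^*_{[0,\infty)}$ begins with $u_jw_j$. So each of its $(a_j-1)|v_j|$ prefixes longer than $w_j$ has maximal common prefix exactly $w_j$ with $x^*_{[0,\infty)}$. In particular, these words have not been counted already, and different $j$ give different words. By \eqref{count} and \eqref{g},
\[
p(q_k)\ge q_k+\sum_{j=0}^k(a_j-1)|v_j|=q_k+g_{k+1}-g_0 .
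\]
Since $q_k\to\infty$, it follows that $\limsup g_{k+1}/q_k<1/2$.
\end{proof}

\section{Discrete spectrum and balancedness}\label{dynamics}

In this section we turn Proposition~\ref{gap} into an estimate on ergodic sums and draw its consequences. Fix any invariant measure $\mu$; it will turn out to be the only one. Put
\[
B_k=[w_k],\qquad U_k=[u_kw_k]=B_{k+1},\qquad V_k=[v_kw_k]=B_k\setminus B_{k+1}.
\]
Let $Tf=f\circ\sigma^{-1}$, so that $T\one_A=\one_{\sigma A}$, and let $S_t=\sum_{i=0}^{t-1}T^i$.

Sorting points by the $w_k$-block that covers the origin partitions $X$ into the \textbf{levels} $\sigma^iU_k$ for $0\le i<|u_k|$ and $\sigma^iV_k$ for $0\le i<|v_k|$. That is,
\begin{equation}\label{tower}
S_{|u_k|}\one_{U_k}+S_{|v_k|}\one_{V_k}=1 .
\end{equation}
Let $Y_k$ and $Z_k$ be the subsets of $B_{k+1}$ on which the $w_{k+1}$-block starting at the origin is $u_k$ and $u_kv_k^{a_k}$, respectively. They are $U_{k+1}$ and $V_{k+1}$ in some order. By Proposition~\ref{words},
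\begin{equation}\label{step}
\one_{U_k}=\one_{Y_k}+\one_{Z_k},\qquad \one_{V_k}=G_k\one_{Z_k},\qquad\text{where }G_k=\sum_{i=0}^{a_k-1}T^{|u_k|+i|v_k|}.
\end{equation}

\begin{lemma}\label{generate}
The functions $T^i\one_{B_j}$, for $i\in\Z$ and $j\ge0$, generate the group $C(X,\Z)$.
\end{lemma}

\begin{proof}
The indicator of each level lies in the group that they generate. The level of stage $k$ containing $x$ determines $x_{[0,|w_k|)}$, so every cylinder $[y]$ is a disjoint union of levels. Shifts of indicators of cylinders generate $C(X,\Z)$.
\end{proof}

\subsection{Bounds on the determinants}

Let $D_k=a_0\cdots a_{k-1}$, with $D_0=1$. Up to sign, this is the determinant of the product of the first $k$ incidence matrices.

\begin{proposition}\label{summable}
The numbers $\epsilon_k=D_k\big(\mu(V_k)+(a_k-1)\mu(U_k)\big)$ satisfy $\sum_k\epsilon_k<\infty$.
\end{proposition}

We first treat the steps at which the determinant grows.

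\begin{lemma}\label{decay}
$\sum_{k:\,a_k\ge2}D_{k+1}/|u_k|<\infty$.
\end{lemma}

\begin{proof}
Take $\lambda$ from Proposition~\ref{gap}, let $\kappa=(1+\lambda)/2>1$, and put
\[
h_k=\min(\lambda g_k,|u_k|,|v_k|)>0.
\]
Then $h_{k+1}=\min(\lambda g_{k+1},|u_k|)\ge h_k$. Suppose that $k$ is large and $a=a_k\ge2$. By \eqref{g} and Proposition~\ref{gap},
\begin{align*}
\lambda g_{k+1}&=\lambda g_k+\lambda(a-1)|v_k|\ge\big(1+\lambda(a-1)\big)h_k\ge\kappa ah_k,\\
|u_k|&\ge2\lambda^2g_{k+1}-a|v_k|\ge2\lambda^2g_k+\lambda^2(a-2)|v_k|\ge\lambda ah_k .
\end{align*}
So $h_{k+1}\ge\kappa a_kh_k$. Thus $D_k/h_k$ is eventually nonincreasing, and from then on it is divided by at least $\kappa$ at each step with $a_k\ge2$. As $D_{k+1}/|u_k|\le D_{k+1}/h_{k+1}$, the tail of our series is dominated by a geometric series.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{summable}]
Write $m_k=\mu(B_k)$. Then $\mu(V_k)=m_k-m_{k+1}$, and $\mu(U_k)=m_{k+1}\le1/|u_k|$ by \eqref{tower}. Hence
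\[
\epsilon_k=(D_km_k-D_{k+1}m_{k+1})+2(D_{k+1}-D_k)m_{k+1}.
\]
The first terms telescope, with partial sums at most $m_0$. The second term is zero if $a_k=1$, and is at most $2D_{k+1}/|u_k|$ otherwise. Lemma~\ref{decay} finishes the proof.
\end{proof}

\subsection{An estimate on ergodic sums}

Let $N_k=\{t\ge0:\sigma^tx^*\in B_k\}$. These sets decrease with $k$, contain $0$, and have bounded gaps.

\begin{proposition}\label{sums}
Let $j\ge0$ and $K_j=|u_j|+|v_j|$. For all $k\ge j$ and $t\in N_k$,
\[
\Big\|\,S_t\one_{B_j}-|N_j\cap[0,t)|\,\Big\|_{L^1(\mu)}\le K_j\sum_{n\ge k}\epsilon_n .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{basic}(ii), a concatenation $y$ of $u_j$ and $v_j$ factors into these two words in only one way. Let $c(y)$ be the number of factors, and define a function on $X$ by
\[
\Delta(y)=S_{|y|}\one_{B_j}-c(y).
\]
We must bound $\|\Delta(x^*_{[0,t)})\|_1$. The definition gives a product rule like that of Fox's free differential calculus \cite{Fox}:
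\begin{equation}\label{cocycle}
\Delta(yy')=\Delta(y)+T^{|y|}\Delta(y').
\end{equation}
In particular, $\|\Delta(\cdot)\|_1$ is subadditive under concatenation.

We claim that for each $n\ge j$ there is a polynomial $W_n$ in $T$, of norm at most $K_jD_n$ as an operator on $L^1(\mu)$, such that
\begin{equation}\label{key}
\Delta(u_n)=W_n\one_{V_n},\qquad\Delta(v_n)=-W_n\one_{U_n}.
\end{equation}
For $n=j$, substitute $\one_{B_j}=\one_{U_j}+\one_{V_j}$ in the definition of $\Delta$, and replace $c(u_j)=c(v_j)=1$ by the left side of \eqref{tower}. This gives \eqref{key} with $W_j=S_{|u_j|}-S_{|v_j|}$. If \eqref{key} holds for $n$, then \eqref{step} and \eqref{cocycle} give
\begin{align*}
\Delta(u_n)&=G_nW_n\one_{Z_n},\\
\Delta(u_nv_n^{a_n})&=\Delta(u_n)+G_n\Delta(v_n)=G_nW_n(\one_{Z_n}-\one_{U_n})=-G_nW_n\one_{Y_n}.
\end{align*}
So we may take $W_{n+1}=G_nW_n$ if $u_{n+1}=u_n$, and $W_{n+1}=-G_nW_n$ otherwise. Since $\|G_n\|\le a_n$, the claim follows.

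For $n\ge k$, let $t_n$ be the largest element of $N_n\cap[0,t]$, so that $t_k=t$. A positive element of $\bigcap_nN_n$ would be a period of $x^*_{[0,\infty)}$, so $t_n=0$ for large $n$. Thus $x^*_{[0,t)}$ is a finite concatenation of the words $y_n=x^*_{[t_{n+1},t_n)}$, $n\ge k$. Each $y_n$ is a proper prefix of a $w_{n+1}$-block and consists of whole $w_n$-blocks. It is therefore empty or equal to $u_nv_n^i$ with $0\le i<a_n$. By \eqref{key},
\[
\|\Delta(y_n)\|_1\le K_jD_n\big(\mu(V_n)+(a_n-1)\mu(U_n)\big)=K_j\epsilon_n .
\]
Summing over $n\ge k$ completes the proof.
\end{proof}

\subsection{Discrete spectrum}

Applying $1-T$ to the function in Proposition~\ref{sums} shows that the times in $N_k$ are almost periods.

\begin{theorem}\label{discrete}
For every $f\in L^2(\mu)$,
\begin{equation}\label{rigid}
\lim_{k\to\infty}\ \sup_{t\in N_k}\|T^tf-f\|_2=0 .
\end{equation}
Consequently $(X,\mu)$ has discrete spectrum.
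\end{theorem}

\begin{proof}
First let $f=\one_{B_j}$. The operator $1-T$ has norm at most $2$, kills constants, and satisfies $(1-T)S_t=1-T^t$. So for $k\ge j$ and $t\in N_k$,
\[
\|T^tf-f\|_2^2=\|T^tf-f\|_1\le2K_j\sum_{n\ge k}\epsilon_n,
\]
and \eqref{rigid} follows from Proposition~\ref{summable}. The functions satisfying \eqref{rigid} form a closed subspace invariant under $T^{\pm1}$. By Lemma~\ref{generate}, this subspace is all of $L^2(\mu)$.

If $\|f\|_2=1$ and $k$ is large, then $|\langle T^tf,f\rangle|\ge1/2$ for all $t\in N_k$. Since $N_k$ has bounded gaps, (F2) shows that $f$ is not orthogonal to all eigenfunctions.
\end{proof}

\subsection{Balancedness}

Integrating the same function bounds the discrepancy of $x^*$.

\begin{theorem}\label{balanced}
For every $f\in C(X,\Z)$ there is a continuous real function $F$ such that
\begin{equation}\label{cob}
f=\int f\,d\mu+F\circ\sigma-F .
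\end{equation}
Consequently $X$ is uniquely ergodic and balanced on words.
\end{theorem}

\begin{proof}
By Propositions~\ref{summable} and~\ref{sums} with $k=j$, the quantity
\[
|N_j\cap[0,t)|-t\mu(B_j)=\sum_{i=0}^{t-1}\big(\one_{B_j}(\sigma^ix^*)-\mu(B_j)\big)
\]
is bounded over $t\in N_j$. It is then bounded over all $t\ge0$, because $N_j$ has bounded gaps. So (F3) gives \eqref{cob} for $f=\one_{B_j}$, and Lemma~\ref{generate} extends it to $C(X,\Z)$.

Integrating \eqref{cob} against any invariant measure shows that this measure agrees with $\mu$ on clopen sets, and so equals $\mu$. Summing \eqref{cob} along an orbit, with $f=\one_{[v]}$, shows that the number of occurrences of $v$ in any $y\in L(X)$ is within $2\|F\|_\infty+|v|$ of $|y|\,\mu([v])$.
\end{proof}

\subsection{Dimension groups and orbit equivalence}

The next result is a known consequence of balancedness; compare \cite[Section 5]{BCD}, \cite{CDP} and \cite[Section 4]{CP}. We include its short proof.

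\begin{theorem}\label{dim}
The map $f\mapsto\int f\,d\mu$ induces an isomorphism of unital ordered groups from $K^0(X,\sigma)$ onto $(E_X,E_X\cap[0,\infty),1)$.
\end{theorem}

\begin{proof}
Let $f\in C(X,\Z)$, let $\gamma=\int f\,d\mu$, and take $F$ as in \eqref{cob}. Then $e^{-2\pi iF}$ is a continuous eigenfunction for $\gamma$, so $\gamma\in E_X$. Conversely, let $\gamma\in E_X$. By minimality it has a continuous eigenfunction of modulus $1$. Since $X$ is totally disconnected, this can be written as $e^{-2\pi iF}$ with $F$ real and continuous. Then $\gamma+F\circ\sigma-F$ lies in $C(X,\Z)$ and has integral $\gamma$. So the image of the map is $E_X$.

Return to $f$, $\gamma$ and $F$ as in \eqref{cob}. If $\gamma=0$, then $e^{2\pi iF}$ is invariant, hence constant. After adding a constant, $F$ is integer-valued, so the class of $f$ is zero. If $\gamma>0$, choose a locally constant $F'$ with $\|F-F'\|_\infty\le\gamma/2$. Then $F'\circ\sigma\le F'+f$, so $H=\lfloor F'\rfloor\in C(X,\Z)$ satisfies $f-(H\circ\sigma-H)\ge0$, and the class of $f$ is positive. Finally, positive classes have nonnegative integral.
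\end{proof}

\begin{corollary}\label{oe}
For two subshifts satisfying the hypotheses of Theorem~\ref{main}, orbit equivalence, strong orbit equivalence and equality of the additive eigenvalue groups are equivalent.
\end{corollary}

\begin{proof}
By Theorem~\ref{dim} and (F4), equal eigenvalue groups give strong orbit equivalence, which implies orbit equivalence. By (F4), orbit equivalent systems have the same set of measures of clopen sets. This set generates the eigenvalue group by Theorem~\ref{dim}.
\end{proof}

\section{The additive eigenvalue group}\label{eigs}

We now show that there are no eigenvalues beyond $E_X$, and we express $E_X$ in terms of the words of Proposition~\ref{words}.

\begin{theorem}\label{evals}
Put $d_k=\gcd(|u_k|,|v_k|)$ and
\[
\alpha=\mu(U_0),\qquad R=\bigcup_k\frac1{d_k}\Z,\qquad Q=\bigcup_k\frac{d_k}{|v_0|D_k}\Z .
\]
Both unions are increasing and contain $\Z$. The number $\alpha$ is irrational, and $X$ factors onto the rotation of the circle by $\alpha$. There are $e_p\in\Q_p$ such that
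\[
E_X=\Big\{q\alpha+\sum_p\{\{q\}_pe_p\}_p:q\in Q\Big\}+R .
\]
\end{theorem}

\subsection{Measurable eigenvalues}

We combine \eqref{rigid} with the orbit closure argument familiar from the proof of (F3).

\begin{proposition}\label{continuous}
Every measurable eigenfunction agrees almost everywhere with a continuous eigenfunction.
\end{proposition}

\begin{proof}
Let $f\circ\sigma=\zeta f$ with $f\neq0$. By ergodicity $|f|$ is constant, so \eqref{rigid} applies and gives $\sup_{t\in N_k}|\zeta^t-1|\to0$. Let $\Gamma$ be the closure of $\{(\sigma^tx^*,\zeta^t):t\ge0\}$ in $X\times S^1$. It projects onto $X$ by minimality, and $(x,\xi)\mapsto(\sigma x,\zeta\xi)$ maps it into itself. Since each $B_k$ is a neighborhood of $x^*$, the only point of $\Gamma$ above $x^*$ is $(x^*,1)$.

Suppose that $(x,\xi),(x,\xi')\in\Gamma$, and choose $t_i\ge0$ with $\sigma^{t_i}x\to x^*$. Then $\zeta^{t_i}\xi\to1$ and $\zeta^{t_i}\xi'\to1$, so $\xi=\xi'$. Thus the compact set $\Gamma$ is the graph of a function $f_0:X\to S^1$, which is therefore continuous and satisfies $f_0\circ\sigma=\zeta f_0$. By ergodicity, $f/f_0$ is constant almost everywhere.
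\end{proof}

\subsection{The structure of the eigenvalue group}

By Theorem~\ref{dim}, what remains is a computation with the measures of the sets $U_k$ and $V_k$.

\begin{proposition}\label{rank}
The number $\alpha$ is irrational, and $\Z\alpha+\Z\subseteq E_X\subseteq\Q\alpha+\Q$. The homomorphism $\pi(q\alpha+r)=q$ on $E_X$ has kernel $R$ and image $Q$. The unions defining $R$ and $Q$ are increasing and contain $\Z$.
\end{proposition}

\begin{proof}
Let $E_k=\Z\mu(U_k)+\Z\mu(V_k)$. Integrating \eqref{step} gives
\begin{equation}\label{Ek}
E_{k+1}=\Z\mu(Y_k)+\Z\mu(Z_k)=\Z\mu(U_k)+\Z\,\frac{\mu(V_k)}{a_k}.
\end{equation}
So $E_k\subseteq E_{k+1}$ and $D_kE_k\subseteq E_0$. By Theorem~\ref{dim} and Lemma~\ref{generate}, $E_X=\bigcup_kE_k$.

Nonempty open sets have positive measure by minimality, so $0<D_k\mu(V_k)\le\epsilon_k\to0$. The numbers $D_k\mu(V_k)$ lie in $E_0$, which is therefore not cyclic. Hence each $E_k$ is free of rank two with basis $\mu(U_k),\mu(V_k)$, and $[E_k:E_0]=D_k$ by \eqref{Ek}.

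Integrating \eqref{tower} gives $1=|u_k|\mu(U_k)+|v_k|\mu(V_k)$. It follows that $E_k\cap\Q=\frac1{d_k}\Z$. Taking $k=0$, it also follows that $\Z\alpha+\Z$ has index $|v_0|$ in $E_0$. So $\alpha$ is irrational, and $\Z\alpha+\Z\subseteq E_k\subseteq\Q\alpha+\Q$. Finally,
\[
|v_0|D_k=[E_k:\Z\alpha+\Z]=[E_k\cap\Q:\Z]\,[\pi(E_k):\Z]=d_k\,[\pi(E_k):\Z],
\]
so that $\pi(E_k)=\frac{d_k}{|v_0|D_k}\Z$. Now take unions over $k$.
\end{proof}

The $p$-adic formula is a purely algebraic consequence. The argument below condenses the one in \cite[Section 5]{CP}.

\begin{proof}[Proof of Theorem~\ref{evals}]
A continuous eigenfunction of modulus $1$ for $\alpha$ is a factor map onto the rotation by $\alpha$. In view of Proposition~\ref{rank}, it remains to find the $e_p$. Define $\psi:Q\to\Q/R$ by $\psi(q)=r+R$ whenever $r\in\Q$ and $q\alpha+r\in E_X$. By Proposition~\ref{rank}, this is a well-defined homomorphism, $\psi(1)=0$, and $E_X=\{q\alpha+r:q\in Q,\ r\in\psi(q)\}$.

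Fix a prime $p$. The homomorphism $\chi_p(e)=\{e\}_p+R$ maps $\Q_p$ onto the $p$-primary part of $\Q/R$. Its kernel contains $\Z_p$, so it is either $\Q_p$ or a compact group $p^{-m}\Z_p$. For each $n\ge0$ with $p^{-n}\in Q$, let
\[
C_n=\{e\in\Q_p:\chi_p(p^{-n}e)=\psi(p^{-n})\}.
\]
This set is nonempty because $p^n\psi(p^{-n})=0$, so it is a coset of $p^n\ker\chi_p$. Multiplying the defining equation by $p$ shows that the $C_n$ decrease. They are all equal to $\Q_p$ or all compact, so they have a common point $e_p$.

Let $q\in Q$, and let $p^n$ be the power of $p$ in its reduced denominator. Then $p^{-n}\in\Z+\Z q\subseteq Q$, and $\{q\}_p$ is an integer multiple of $p^{-n}$. Hence $\psi(\{q\}_p)=\chi_p(\{q\}_pe_p)$. Since $q-\sum_p\{q\}_p\in\Z$, summing over $p$ gives $\psi(q)=\sum_p\{\{q\}_pe_p\}_p+R$.
\end{proof}

\section{The maximal equicontinuous factor}\label{MEF}

The last assertions of Theorem~\ref{main} follow by duality, as they do in \cite{CP}.

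\begin{definition}
Let $\mathcal O_X$ and $\mathcal M_X$ be the duals of the discrete groups $R/\Z$ and $Q$.
\end{definition}

Since $R/\Z$ is the increasing union of the groups $\frac1{d_k}\Z/\Z$, the group $\mathcal O_X$ is the odometer $\varprojlim\Z/d_k\Z$. Its element $1$ is the character $r\mapsto e^{2\pi ir}$, and its additive eigenvalue group is $R=E_X\cap\Q$. Since $Q$ is an increasing union of infinite cyclic groups, $\mathcal M_X$ is an inverse limit of circles under covering homomorphisms. So it is a compact connected one-dimensional abelian group, either a circle or a solenoid.

\begin{theorem}\label{mef}
The factor map $\phi:(X,\sigma)\to(M,\eta)$ onto the MEF is a measure-theoretic isomorphism. The group $M$ is isomorphic to $\mathcal O_X\times\mathcal M_X$ with the addition \eqref{twist} for a continuous cocycle $\omega$. In these coordinates $\eta$ is the rotation by $(1,\theta)$ for some $\theta\in\mathcal M_X$.
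\end{theorem}

\begin{proof}
The map $\phi$ sends $\mu$ to Haar measure, the only invariant measure of a minimal rotation. By (F5) and Proposition~\ref{continuous}, the range of the isometry $f\mapsto f\circ\phi$ from $L^2(M)$ to $L^2(\mu)$ contains every eigenfunction. By Theorem~\ref{discrete} this isometry is onto, so $\phi$ is a measure-theoretic isomorphism.

Proposition~\ref{rank} gives an exact sequence $0\to R/\Z\to E_X/\Z\to Q\to0$. By (F5), its dual is an exact sequence
\[
0\to\mathcal M_X\to M\to\mathcal O_X\to0,
\]
in which the rotating element $\iota\in M$ maps to $1\in\mathcal O_X$.

To get coordinates we need a continuous section. Since $\mathcal O_X$ is totally disconnected, every element of the group $C(\mathcal O_X,S^1)$ has a continuous logarithm, so this group is divisible. The evaluation homomorphism $R/\Z\to C(\mathcal O_X,S^1)$ therefore extends to a homomorphism $\gamma\mapsto f_\gamma$ on $E_X/\Z$. Then $s(o)(\gamma)=f_\gamma(o)$ defines a continuous section $s:\mathcal O_X\to M$. The homeomorphism $(o,m)\mapsto s(o)+m$ gives the required coordinates, with $\omega(o,o')=s(o)+s(o')-s(o+o')$ and $\theta=\iota-s(1)$.
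\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
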